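\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\Omegabar}{{\overline{\Omega}}}
\newcommand{\bOmega}{{\partial\Omega}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Extension of VMO functions by a weighted average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing mean oscillation, modulus of mean oscillation, extension operator, uniform domain}
\subjclass[2020]{42B35, 46E30}

\begin{abstract}
Butaev and Dafni proved that the bounded extension domains for $\VMO$ are exactly the bounded uniform domains. We give a short, self-contained proof. The extension is a single weighted average of the function, and a single estimate shows that it multiplies the modulus of mean oscillation by at most a constant. Jones' extension theorem for $\BMO$ is not used, and follows from the same estimate.
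\end{abstract}

\maketitle

\section{Introduction}

Bounded mean oscillation goes back to John and Nirenberg \cite{JN}, and vanishing mean oscillation to Sarason \cite{Sarason}. Both can be expressed through one quantity. By a cube we mean a closed cube $Q\subset\Rn$ with edges parallel to the axes. We write $\ell(Q)$ for its sidelength, $|Q|$ for its measure, and $f_Q=\fint_Q f$ for the mean of $f$ over it. If $f$ is locally integrable on a domain $\Omega\subset\Rn$, its \emph{modulus of mean oscillation} is
$$
\omega_\Omega(f,t):=\sup_{Q\subset\Omega,\ \ell(Q)\le t}\ \fint_Q|f-f_Q|,\qquad t>0 .
$$
Then $f\in\BMO(\Omega)$ means that $\|f\|_{\BMO(\Omega)}:=\sup_t\omega_\Omega(f,t)$ is finite, and $f\in\VMO(\Omega)$ means that, in addition, $\omega_\Omega(f,t)\to0$ as $t\to0$.

Jones \cite{Jones} characterized the domains from which $\BMO$ functions extend to $\Rn$ by a condition on chains of Whitney cubes, recalled in Section~\ref{sec-domain}. Gehring and Osgood \cite{GO} identified these domains with the uniform domains of Martio and Sarvas \cite{MS}. For $\VMO$, Holden \cite{Holden} described the restrictions to a bounded measurable set, and Acquistapace \cite{Acq} constructed an extension from Lipschitz domains. For a cube, Krylov \cite{Krylov} has a short argument by reflection.

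The $\VMO$ counterpart of Jones' theorem on bounded domains is due to Butaev and Dafni \cite{BD0}. Jones' extension is constant on each Whitney cube of the complement. They replace these constants by logarithmic bump functions taken from \cite{BN}, and glue the pieces using quantitative forms of Jones' lemmas. In \cite{BD1} they instead compose Jones' operator with an averaging operator, which also handles unbounded domains and Lipschitz functions (we follow the account of that paper given in \cite{BD3}). In \cite{BD3}, a sequel to \cite{BD2} on the nonhomogeneous spaces, they deduce the extension from a theorem on Lipschitz approximation. These proofs all start from Jones' construction and add a further argument to it.

Here we replace both the construction and the further argument by one formula. Put $\delta(x)=\dist(x,\bOmega)$ for $x\in\Rn$, and $\theta(s)=\min\{1,(3-s)_+\}$. We let $\Lambda f=f$ on $\Omega$ and
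\begin{equation}
\label{eqn-Lambda}
\Lambda f(x)=\frac{\displaystyle\int_\Omega f(y)\,\theta\Big(\frac{|x-y|}{\delta(x)}\Big)\,\delta(y)\,dy}
{\displaystyle\int_\Omega \theta\Big(\frac{|x-y|}{\delta(x)}\Big)\,\delta(y)\,dy},
\qquad x\notin\Omegabar .
\end{equation}
The following statement contains Theorem~1 of \cite{BD0}.

\begin{theorem}
\label{thm1}
Let $n\ge2$ and let $\Omega\subset\Rn$ be a bounded domain.

{\rm (i)} If the Jones condition \eqref{eqn-Jones} holds with constant $\kappa$, then $\Lambda$ is a well-defined linear extension operator on $\BMO(\Omega)$, and
\begin{equation}
\label{eqn-main}
\omega_{\Rn}(\Lambda f,t)\le C\,\omega_\Omega(f,t)\qquad\text{for all } t>0,
\end{equation}
with $C=C(n,\kappa)$. In particular $\Lambda$ maps $\VMO(\Omega)$ into $\VMO(\Rn)$, and
$\|\Lambda f\|_{\BMO(\Rn)}\le C\|f\|_{\BMO(\Omega)}$.

{\rm (ii)} Conversely, suppose there is a constant $M$ such that every $f\in\VMO(\Omega)$ has an extension $F\in\BMO(\Rn)$ with $\|F\|_{\BMO(\Rn)}\le M\|f\|_{\BMO(\Omega)}$. Then the Jones condition holds.
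\end{theorem}

Part (i) comes down to two applications of Fubini's theorem. The first, a sum over chains of Whitney cubes, bounds the oscillation of $f$ on $\Omega\cap B$ for a ball $B$ centered on $\bOmega$. The second carries this bound across the boundary. This is possible because of the weight $\delta(y)$ in \eqref{eqn-Lambda}, which makes $\Lambda$ bounded from $L^1(\Omega)$ to $L^1_{\rm loc}(\Rn)$. Thus there is no decomposition of the complement, no matching of cubes, no gluing and no approximation theorem. Nor do we need the John--Nirenberg inequality or the maximal function. Apart from basic measure theory, we take for granted only the Whitney decomposition of $\Omega$, which is needed to state the theorem.

Several ingredients are borrowed, although all are proved below. Lemma~\ref{lem-modulus}(b) and Lemma~\ref{lem-parent} are variants of Lemmas 2.2 and 2.6 of \cite{Jones}. The summation over chains is the $L^1$ case of a standard method for John domains (see \cite{Bojarski,Staples}). Extension of functions whose oscillation is controlled on the sets $\Omega\cap B$ is studied in \cite{Acq,TTV,BB}. Normalized integral kernels have served as extension operators in other problems \cite{Gudayol,BDS,DRV}. Part (ii) is Jones' argument, run with compactly supported test functions built from the quasihyperbolic metric as in \cite{BD2}, and we claim no new idea there. What we contribute is the choice of the kernel and the resulting direct proof of \eqref{eqn-main}.

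Section~\ref{sec-notation} sets up the notation. In Section~\ref{sec-proof} we state two propositions and derive the theorem. The propositions are proved in Sections~\ref{sec-prop1} and~\ref{sec-prop2}.

\section{Notation and definitions}
\label{sec-notation}

The letter $C$ stands for positive constants, not always the same. They depend only on $n$ and, where the Jones condition is assumed, on $\kappa$. The ball $B(a,r)$ is open.

\subsection{The domain}
\label{sec-domain}

Throughout, $\Omega$ is a bounded domain and $E$ is a fixed Whitney decomposition of it \cite[Chapter VI]{Stein}. Thus $E$ is a family of dyadic cubes with disjoint interiors and union $\Omega$, such that for $S,T\in E$
\begin{gather}
\label{eqn-W1}
\ell(S)\le\dist(S,\bOmega)\le4\sqrt n\,\ell(S),\\
\label{eqn-W2}
\ell(T)\le4\ell(S)\quad\text{if } S\cap T\ne\emptyset .
\end{gather}
Let $L$ be the largest sidelength in $E$, and fix $S_L\in E$ with $\ell(S_L)=L$.

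A \emph{chain} of length $m$ from $S$ to $T$ is a sequence $S=R_0,R_1,\dots,R_m=T$ in $E$ in which consecutive cubes intersect. Let $d_1(S,T)$ be the least length of such a chain, and let
$$
d_2(S,T)=\Big|\log_2\frac{\ell(S)}{\ell(T)}\Big|+\log_2\Big(2+\frac{\dist(S,T)}{\ell(S)+\ell(T)}\Big).
$$

\begin{definition}
The \emph{Jones condition} with constant $\kappa$ is the requirement that
\begin{equation}
\label{eqn-Jones}
d_1(S,T)\le\kappa\,d_2(S,T)\qquad\text{for all } S,T\in E .
\end{equation}
\end{definition}

\subsection{The modulus of mean oscillation}

For a given $f\in\BMO(\Omega)$ we abbreviate $\omega_\Omega(f,t)$ to $\omega(t)$. Suppose that $P,Q\subset\Omega$ are overlapping cubes of sidelength at most $t$. Integrating $|f_P-f_Q|\le|f-f_P|+|f-f_Q|$ over $P\cap Q$ gives
\begin{equation}
\label{eqn-overlap}
|f_P-f_Q|\le\frac{|P|+|Q|}{|P\cap Q|}\,\omega(t).
\end{equation}

\begin{lem}
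\label{lem-modulus}
{\rm (a)} $\omega(\lambda t)\le C\lambda\,\omega(t)$ for $\lambda\ge1$ and $t>0$.

{\rm (b)} $|f_S-f_T|\le C\,4^{d_1(S,T)}\,\omega(\ell(S))$ for $S,T\in E$.
\end{lem}

\begin{proof}
(a) Divide a cube $Q\subset\Omega$ with $\ell(Q)\le\lambda t$ into $N^n$ equal cubes, where $N=\lceil\lambda\rceil$. If two of them share a face, a third cube of the same size is made of one half of each, so by \eqref{eqn-overlap} their means differ by at most $8\omega(t)$. Hence any two of the $N^n$ means differ by at most $8nN\omega(t)$. Their average is $f_Q$, so $\fint_Q|f-f_Q|\le(1+8nN)\omega(t)$.

(b) Let $R_0,\dots,R_m$ be a shortest chain from $S$ to $T$. Let $P$ be the cube of sidelength $\ell(R_i)/\sqrt n$ centered at a point of $R_i\cap R_{i+1}$. By \eqref{eqn-W1} and \eqref{eqn-W2}, $P$ lies in $\Omega$ and meets each of $R_i$, $R_{i+1}$ in measure at least $|R_i|/C$. So \eqref{eqn-overlap} and (a) give
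$$
|f_{R_i}-f_{R_{i+1}}|\le C\omega(4^{i+1}\ell(S))\le C4^i\omega(\ell(S)).
$$
Now sum over $i<m$.
\end{proof}

We will use (a) without comment to replace $\omega(Ct)$ by $C\omega(t)$.

\subsection{The kernel}
\label{sec-kernel}

For $x\notin\Omegabar$ and $y\in\Omega$ put
$$
w(x,y)=\theta\Big(\frac{|x-y|}{\delta(x)}\Big)\delta(y),\qquad
W(x)=\int_\Omega w(x,y)\,dy,\qquad K(x,y)=\frac{w(x,y)}{W(x)} .
$$
The function $\theta$ is $1$-Lipschitz, equals $1$ on $[0,2]$, and vanishes on $[3,\infty)$. In particular $W(x)>0$. Formula \eqref{eqn-Lambda} reads $\Lambda f(x)=\int_\Omega K(x,y)f(y)\,dy$, and $\int_\Omega K(x,y)\,dy=1$.

Given any cube $Q\subset\Rn$, choose a point $a\in\bOmega$ nearest to $Q$ and set
$$
U_Q=\Omega\cap B(a,4h),\qquad h=\dist(Q,\bOmega)+\diam Q .
$$
For $x\in Q$ we have $\delta(x)\le|x-a|\le h$. Therefore
\begin{equation}
\label{eqn-support}
Q\cap\Omega\subset U_Q,\qquad\text{and}\qquad w(x,\cdot)=0\ \text{ off } U_Q\ \text{ for } x\in Q\setminus\Omegabar .
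\end{equation}

\section{Proof of Theorem~\ref{thm1}}
\label{sec-proof}

\subsection{Key propositions}

The first proposition concerns the inside of $\Omega$, and the second the outside.

\begin{prop}
\label{prop-inside}
Assume the Jones condition. Then $\diam\Omega\le CL$, and the following hold for all $a\in\bOmega$ and $r>0$.

{\rm (a)} The ball $B(a,r)$ contains a cube $T\in E$ with $\ell(T)\ge\min(r,L)/C$.

{\rm (b)} For each $f\in\BMO(\Omega)$ there is a number $c$ such that
$$
\int_{\Omega\cap B(a,r)}|f-c|\le C\min(r,L)^n\,\omega(r).
$$
\end{prop}

\begin{prop}
\label{prop-outside}
Assume the Jones condition. Let $Q$ be a cube, $r=\ell(Q)$, $s=\dist(Q,\bOmega)$, and let $y\in\Omega$.

{\rm (a)} $\displaystyle\int_{Q\setminus\Omegabar}K(x,y)\,dx\le C\Big(1+\frac{r^n}{L^n}\Big)$.

{\rm (b)} If $Q\cap\Omegabar=\emptyset$ and $s>r$, then
$$
|K(x,y)-K(x',y)|\le C\,\frac rs\,\min(s,L)^{-n}\qquad\text{for } x,x'\in Q .
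$$
\end{prop}

\subsection{Proof of Theorem~\ref{thm1} part (i)}

By Proposition~\ref{prop-inside}(a), no point of $\bOmega$ is a Lebesgue density point of $\bOmega$, so $|\bOmega|=0$. Let $f\in\BMO(\Omega)$. Proposition~\ref{prop-inside}(b) with $r$ large shows that $f\in L^1(\Omega)$. Hence $F=\Lambda f$ is defined almost everywhere, is continuous off $\Omegabar$, and depends linearly on $f$.

Let $Q\subset\Rn$ be a cube, $r=\ell(Q)$ and $s=\dist(Q,\bOmega)$. To prove \eqref{eqn-main} we must show that $F$ is integrable on $Q$ and
\begin{equation}
\label{eqn-goal}
\fint_Q|F-F_Q|\le C\omega(r).
\end{equation}
Proposition~\ref{prop-inside}(b) provides a number $c$ with
\begin{equation}
\label{eqn-I}
I:=\int_{U_Q}|f-c|\le C\min(r+s,L)^n\,\omega(r+s),
\end{equation}
and by \eqref{eqn-support}
\begin{equation}
\label{eqn-rep}
F(x)-c=\int_{U_Q}K(x,y)\,(f(y)-c)\,dy,\qquad x\in Q\setminus\Omegabar .
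\end{equation}

\noindent\textit{Case 1: $s\le r$.} Integrate the absolute value of \eqref{eqn-rep} over $Q\setminus\Omegabar$, and recall that $Q\cap\Omega\subset U_Q$. Fubini's theorem, Proposition~\ref{prop-outside}(a) and \eqref{eqn-I} give
$$
\int_Q|F-c|\le I+C\Big(1+\frac{r^n}{L^n}\Big)I
\le C\Big(1+\frac{r^n}{L^n}\Big)\min(r,L)^n\,\omega(r)\le Cr^n\omega(r).
$$
Since $\fint_Q|F-F_Q|\le2\fint_Q|F-c|$, we have \eqref{eqn-goal}.

\smallskip
\noindent\textit{Case 2: $s>r$.} Now $Q$ lies in $\Omega$ or in $\Rn\setminus\Omegabar$. If $Q\subset\Omega$, then \eqref{eqn-goal} holds by the definition of $\omega$. Otherwise \eqref{eqn-rep}, Proposition~\ref{prop-outside}(b), \eqref{eqn-I} and Lemma~\ref{lem-modulus}(a) give, for $x,x'\in Q$,
$$
|F(x)-F(x')|\le C\,\frac rs\,\min(s,L)^{-n}\,I\le C\,\frac rs\,\omega(s)\le C\omega(r).
$$
This again yields \eqref{eqn-goal}. \qed

\subsection{Proof of Theorem~\ref{thm1} part (ii)}

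We use the quasihyperbolic metric of Gehring and Palka \cite{GP},
$$
k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{\delta},
$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. It is continuous on $\Omega\times\Omega$, and since $\delta$ is $1$-Lipschitz,
\begin{equation}
\label{eqn-logdelta}
|\ln\delta(x)-\ln\delta(y)|\le k(x,y).
\end{equation}
Write $z_Q$ for the center of a cube $Q$.

\begin{lem}
\label{lem-qh}
{\rm (a)} $\fint_Q k(z_Q,x)\,dx\le C$ for every cube $Q\subset\Omega$.

{\rm (b)} $d_1(S,T)\le C(1+k(z_S,z_T))$ for $S,T\in E$.
\end{lem}

\begin{proof}
(a) Let $u=2|x-z_Q|_\infty/\ell(Q)<1$. At the point $z_Q+\tau(x-z_Q)$, $0\le\tau\le1$, we have $\delta\ge(1-\tau u)\ell(Q)/2$. Integration along this segment gives $k(z_Q,x)\le\sqrt n\,\ln\frac1{1-u}$. The mean of the right side over $Q$ is $n^{3/2}\int_0^1u^{n-1}\ln\frac1{1-u}\,du\le n^{3/2}$.

(b) Join $z_S$ to $z_T$ by a curve consisting of at most $k(z_S,z_T)+2$ arcs, on each of which $\int ds/\delta\le1$. On such an arc, starting at $p$, \eqref{eqn-logdelta} gives $\delta(p)/e\le\delta\le e\delta(p)$. So the arc has length at most $e\delta(p)$, and by \eqref{eqn-W1} the Whitney cubes meeting it have sidelength comparable to $\delta(p)$. Comparing volumes, we see that there are at most $C$ of them. Since the curve is connected, the cubes meeting it include a chain from $S$ to $T$.
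\end{proof}

Fix $S,T\in E$, and let
$$
N=k(z_S,z_T),\qquad f(x)=\big(N-k(z_S,x)\big)_+ .
$$
This function is continuous, and it has compact support in $\Omega$ by \eqref{eqn-logdelta}. Hence $f\in\VMO(\Omega)$. As $|f(x)-f(y)|\le k(x,y)$, Lemma~\ref{lem-qh}(a) gives $\fint_Q|f-f(z_Q)|\le C$ for every cube $Q\subset\Omega$. It follows both that $\|f\|_{\BMO(\Omega)}\le C$ and that
$$
N=f(z_S)-f(z_T)\le C+|f_S-f_T| .
$$

Let $F$ be an extension of $f$ with $\|F\|_{\BMO(\Rn)}\le CM$. The cubes $S$ and $T$ lie in a cube $P$ with
$$
\ell(P)=\ell(S)+\ell(T)+\dist(S,T)\le2^{1+d_2(S,T)}\min(\ell(S),\ell(T)).
$$
We can therefore pass from either of them to $P$ through nested cubes in at most $2+d_2(S,T)$ steps, each of which at most doubles the sidelength. Each step changes the mean of $F$ by at most $2^n\|F\|_{\BMO(\Rn)}$. Since $d_2\ge1$, we obtain $|f_S-f_T|\le CMd_2(S,T)$. By Lemma~\ref{lem-qh}(b),
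$$
d_1(S,T)\le C(1+N)\le C(1+M)\,d_2(S,T),
$$
which is the Jones condition. \qed

\section{Proof of Proposition~\ref{prop-inside}}
\label{sec-prop1}

We arrange the Whitney cubes in a tree with root $S_L$.

\begin{lem}
\label{lem-parent}
Assume the Jones condition. To each $S\in E\setminus\{S_L\}$ one can assign a \emph{parent} $S^+\in E$ such that
$$
\ell(S)\le\ell(S^+)\le4\ell(S),\qquad d_1(S,S^+)\le C,\qquad\diam(S\cup S^+)\le C\ell(S),
$$
and $\ell(S^+)\ge2\ell(S)$ unless $S^+=S_L$.
\end{lem}

\begin{proof}
Among all chains from $S$ that end at $S_L$ or at a cube larger than $S$, take a shortest one, $R_0,\dots,R_m$, and let $S^+=R_m$. By minimality, $m=d_1(S,S^+)$ and $\ell(R_i)\le\ell(S)$ for $i<m$. The claims about $\ell(S^+)$ follow from \eqref{eqn-W2} and the fact that the cubes are dyadic. Moreover $\dist(S,S^+)\le m\sqrt n\,\ell(S)$, so \eqref{eqn-Jones} gives
$$
m\le\kappa\big(2+\log_2(2+m\sqrt n)\big).
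$$
Hence $m\le C$, and the bound on the diameter follows.
\end{proof}

The sequence $S,S^+,S^{++},\dots$ ends at $S_L$, since the sidelength at least doubles at every step not leading to $S_L$. We call its terms, including $S$ itself, the \emph{ancestors} of $S$. If $T$ is one of them, the sidelengths of the terms from $S$ to $T$ add up to at most $3\ell(T)$. So there is $A=A(n,\kappa)\ge1$ such that
\begin{equation}
\label{eqn-shadow}
\diam(S\cup T)\le A\,\ell(T)\qquad\text{whenever $T$ is an ancestor of $S$.}
\end{equation}
If $\ell(S)\le\rho\le L$, let $S^\rho$ be the first ancestor of $S$ with sidelength at least $\rho$. Then $\rho\le\ell(S^\rho)\le4\rho$.

\begin{proof}[Proof of Proposition~\ref{prop-inside}]
Taking $T=S_L$ in \eqref{eqn-shadow} gives $\diam\Omega\le2AL$.

(a) Let $\rho=\min(r,L)/(1+4A)$ and choose $S\in E$ meeting $B(a,\rho)$. Then $\ell(S)<\rho$ by \eqref{eqn-W1}, and $S^\rho\subset B(a,\rho+4A\rho)\subset B(a,r)$ by \eqref{eqn-shadow}. Take $T=S^\rho$.

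(b) Now let $\rho=\min(r,L)$, and let $\cF$ be the family of Whitney cubes meeting $B(a,r)$. Each $S\in\cF$ has $\ell(S)\le\rho$ and $\dist(a,S)\le\min(r,\diam\Omega)\le2A\rho$. Let $\cC(S)$ be the set of its ancestors from $S$ to $S^\rho$ inclusive. By \eqref{eqn-shadow}, they all lie in $B^*=B(a,7A\rho)$.

The cubes $S^\rho$, $S\in\cF$, lie in $B^*$ and have sidelengths in $[\rho,4\rho]$. Any two of them thus have $d_2\le C$, and hence $d_1\le C$ by \eqref{eqn-Jones}. Let $c$ be the mean of $f$ over one of them. By Lemma~\ref{lem-modulus}(b), $|f_{S^\rho}-c|\le C\omega(r)$ for all $S\in\cF$. By the same lemma, the mean of $f$ changes by at most $C\omega(r)$ at each step from $S$ to $S^\rho$. As $\fint_S|f-f_S|\le\omega(r)$, we get
\begin{equation}
\label{eqn-onecube}
\int_S|f-c|\le C\omega(r)\sum_{T\in\cC(S)}|S|,\qquad S\in\cF .
\end{equation}
The cubes with a given ancestor $T$ have disjoint interiors, so by \eqref{eqn-shadow} their total measure is at most $C|T|$. Summing \eqref{eqn-onecube} over $S\in\cF$ and interchanging the two sums, we conclude that
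\[
\int_{\Omega\cap B(a,r)}|f-c|\le C\omega(r)\sum_{T\in E,\ T\subset B^*}|T|\le C\omega(r)\,|B^*|\le C\rho^n\omega(r).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop-outside}}
\label{sec-prop2}

We first bound the denominator of $K$ from below. Let $x\notin\Omegabar$ and let $b\in\bOmega$ be nearest to $x$. By Proposition~\ref{prop-inside}(a), $B(b,\delta(x))$ contains a cube $T\in E$ with $\ell(T)\ge\min(\delta(x),L)/C$. For $y\in T$ we have $|x-y|\le2\delta(x)$, so $w(x,y)=\delta(y)\ge\ell(T)$. Therefore
\begin{equation}
\label{eqn-Wlower}
W(x)\ge\min(\delta(x),L)^{n+1}/C .
\end{equation}

(a) Where $K(x,y)\ne0$ we have $|x-y|<3\delta(x)$. Also $\delta(y)\le CL$. So \eqref{eqn-Wlower} gives
$$
K(x,y)\le\frac{C\,\delta(y)}{|x-y|^{n+1}}+\frac{C}{L^n}.
$$
Every $x\notin\Omega$ satisfies $|x-y|\ge\delta(y)$, and
$$
\int_{|x-y|\ge\delta(y)}\frac{\delta(y)}{|x-y|^{n+1}}\,dx=\int_{|z|\ge1}\frac{dz}{|z|^{n+1}}=C .
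$$
This proves (a).

(b) By \eqref{eqn-support} we need only consider $y\in U_Q$. Put $\rho=\min(s,L)$, and let $a$ be the boundary point used to define $U_Q$. Since $s>r$ and $\diam\Omega\le CL$, we have $\delta(y)\le|y-a|\le C\rho$ on $U_Q$. In particular $|U_Q|\le C\rho^n$ and $0\le w(x,y)\le C\rho$.

For $x\in Q$ we have $\delta(x)\ge s$ and $|x-y|\le Cs$, and both quantities are $1$-Lipschitz in $x$. So $|x-y|/\delta(x)$ is $C/s$-Lipschitz on $Q$. Consequently, for $x,x'\in Q$,
$$
|w(x,y)-w(x',y)|\le C\rho\,\frac rs,\qquad|W(x)-W(x')|\le C\rho^{n+1}\,\frac rs,
$$
the second bound following from the first by integration over $U_Q$. By \eqref{eqn-Wlower}, $W\ge\rho^{n+1}/C$ on $Q$. Hence
$$
|K(x,y)-K(x',y)|\le\frac{|w(x,y)-w(x',y)|}{W(x)}+\frac{w(x',y)\,|W(x)-W(x')|}{W(x)W(x')}\le\frac{C}{\rho^n}\,\frac rs ,
$$
which is (b). \qed

\section{Concluding remarks}

The operator $\Lambda$ is positive and preserves constants, so it also acts on functions modulo constants. If $\delta(x)\ge\diam\Omega$, the factor $\theta$ in \eqref{eqn-Lambda} equals $1$ for all $y\in\Omega$. Thus $\Lambda f$ is constant outside a bounded set, as is the extension in \cite{BD0}.

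The concluding section of \cite{BD0} points out that the estimates there preserve only the supremum of the modulus of mean oscillation. Estimate \eqref{eqn-main} preserves the modulus at every scale, with a constant independent of $L$. For instance, a bound $\omega_\Omega(f,t)=O(t^\alpha)$ passes to $\Lambda f$.

Finally, \eqref{eqn-main} holds with the same proof on an unbounded domain $\Omega\ne\Rn$ satisfying the Jones condition. Such a domain has arbitrarily large Whitney cubes, since otherwise Section~\ref{sec-prop1} would show it to be bounded. One then sets $L=\infty$, drops the root $S_L$ from Lemma~\ref{lem-parent}, and replaces $f\in L^1(\Omega)$ by integrability on bounded subsets of $\Omega$. The $\BMO$ and $\VMO$ extension theorems in that generality are due to Jones \cite{Jones} and to Butaev and Dafni \cite{BD1}, respectively.

\begin{thebibliography}{99}

\bibitem{Acq}
Paolo Acquistapace, \emph{On BMO regularity for linear elliptic systems}, Ann. Mat. Pura Appl. (4) \textbf{161} (1992), 231--269.

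\bibitem{Bojarski}
Bogdan Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, Complex analysis, Joensuu 1987, Lecture Notes in Math., vol. 1351, Springer, Berlin, 1988, pp. 52--68.

\bibitem{BN}
Ha\"im Brezis and Louis Nirenberg, \emph{Degree theory and BMO. II. Compact manifolds with boundaries}, Selecta Math. (N.S.) \textbf{2} (1996), no.~3, 309--368.

\bibitem{BB}
Alexander Brudnyi and Yuri Brudnyi, \emph{Remez type inequalities and Morrey--Campanato spaces on Ahlfors regular sets}, arXiv:math/0609623 (2006).

\bibitem{BDS}
Elia Bru\`e, Simone Di Marino, and Federico Stra, \emph{Linear Lipschitz and $C^1$ extension operators through random projection}, J. Funct. Anal. \textbf{280} (2021), no.~4, 108868.

\bibitem{BD0}
Almaz Butaev and Galia Dafni, \emph{On the extension of VMO functions}, arXiv:1809.01049 (2018).

\bibitem{BD1}
\bysame, \emph{Approximation and extension of functions of vanishing mean oscillation}, J. Geom. Anal. \textbf{31} (2021), 6892--6921.

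\bibitem{BD3}
\bysame, \emph{Local vanishing mean oscillation}, arXiv:2209.01243 (2022).

\bibitem{BD2}
\bysame, \emph{Locally uniform domains and extension of bmo functions}, Ann. Fenn. Math. \textbf{48} (2023), no.~2, 567--594.

\bibitem{DRV}
Serena Dipierro, Xavier Ros-Oton, and Enrico Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam. \textbf{33} (2017), no.~2, 377--416.

\bibitem{GO}
F.~W. Gehring and B.~G. Osgood, \emph{Uniform domains and the quasihyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{GP}
F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{Gudayol}
Jaume Gudayol, \emph{Extension theorems of Whitney type by the use of integral operators}, arXiv:math/9803016 (1998).

\bibitem{Holden}
Peter~J. Holden, \emph{Extension theorems for functions of vanishing mean oscillation}, Pacific J. Math. \textbf{142} (1990), no.~2, 277--295.

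\bibitem{JN}
F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{Jones}
Peter~W. Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. \textbf{29} (1980), no.~1, 41--66.

\bibitem{Krylov}
N.~V. Krylov, \emph{Extending BMO functions in parabolic setting}, arXiv:2507.09723 (2025).

\bibitem{MS}
O.~Martio and J.~Sarvas, \emph{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1979), no.~2, 383--401.

\bibitem{Sarason}
Donald Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. \textbf{207} (1975), 391--405.

\bibitem{Staples}
Susan~G. Staples, \emph{$L^p$-averaging domains and the Poincar\'e inequality}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{14} (1989), 103--127.

\bibitem{Stein}
Elias~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, N.J., 1970.

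\bibitem{TTV}
Maria Transirico, Mario Troisi, and Antonio Vitolo, \emph{BMO spaces on domains of $\R^n$}, Ricerche Mat. \textbf{45} (1996), no.~2, 355--378.

\end{thebibliography}
\end{document}
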